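\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Liouville metric of star-scale invariant fields: a short proof]
{A short proof of tails, tightness and Weyl scaling for the Liouville
metric of star-scale invariant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dub\'edat and Falconet on the metrics
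$e^{\gamma\phi_{0,n}}ds^2$ built from a $\star$-scale invariant Gaussian field:
below a parameter $\gamma_c>0$ crossing lengths are concentrated, for
$\gamma<\min(\gamma_c,0.4)$ the renormalized metrics are tight, and their
limits obey the Weyl scaling. The proof uses no percolation estimate, no
positive association and no resampling of blocks. It also gives a lognormal
upper tail, the bound $\gamma_c\geq 1/2$, and tightness for every $\gamma<1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A log-correlated Gaussian field $\phi$ is not a function, so its exponential
has to be defined by smoothing and renormalizing. For the measure
$e^{\gamma\phi}dx$ this is Gaussian multiplicative chaos (Kahane \cite{Ka},
see also Shamov \cite{Sh}), and a first moment computation already gives
tightness. For the metric $e^{\gamma\phi}ds^2$, a distance is an infimum over
paths, the normalizing constant is not explicit, and tightness is a
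substantial problem.

\smallskip

Ding and Dunlap \cite{DD} solved it for the discrete Gaussian free field and
small $\gamma$. Dub\'edat and Falconet \cite{DF} found a simpler argument for
the smooth approximations $\phi_{0,n}$ of a $\star$-scale invariant field. They
define $\gamma_c$ as the first parameter at which the logarithm of the crossing
length of a square stops being tight around its median, and they show that
$\gamma_c>0$. Their main result is that for $\gamma<\gamma_c$ the recentered
logarithm of the crossing length of any rectangle has lower tail $Ce^{-cs^2}$
and upper tail $Ce^{-cs^2/\log s}$, and that for $\gamma<\min(\gamma_c,0.4)$
the metrics are tight, with limits that obey the Weyl scaling.

\smallskip

For the heat kernel approximation, tightness was then extended to the
subcritical phase by Ding, Dub\'edat, Dunlap and Falconet \cite{DDDF}, and to
all parameters, in a weaker topology, by Ding and Gwynne \cite{DG}. Gwynne and
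Miller \cite{GM} identified the subcritical limit; see \cite{DDG} for a survey.
These tightness proofs have three stages in common: Russo-Seymour-Welsh (RSW)
estimates, tail bounds obtained from supercritical percolation, and an
Efron-Stein argument in which the field is resampled block by block. Ding,
Gwynne and Zhuang \cite{DGZ} treat all dimensions by another route, which rests
on percolation, a multiscale comparison of the metrics and a zero-one law.

\smallskip

In this article we prove the result of \cite{DF} from standard Gaussian
inequalities. Each of the three stages is replaced by a short argument.

\begin{enumerate}
\item \emph{A row of half-annuli.} Cover one side of a rectangle by small
half-annuli. A path leaving that side crosses one of them radially. If instead
we draw an arch in each of them, the arches contain a path running along that
side. A half-annulus is the image of a rectangle under the exponential map. So
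approximate conformal invariance and a union bound give RSW estimates which are
\emph{linear} in the probabilities, for both tails.

\item \emph{One recursion for both tails.} Two rows placed on opposite sides of
a square are independent, which squares these estimates. Iterating gives
lognormal tails. In \cite{DF} such an iteration is available for the lower tail
only, because the RSW estimate for the upper tail loses a power of the
probability.

\item \emph{The energy of the geodesic.} By the Poincar\'e inequality, the
variance of the logarithm of the crossing length is bounded by the logarithmic
energy of the length measure of a geodesic. That energy depends only on the
\emph{logarithm} of the H\"older constant of the metric. If $\Lambda$ is the
ratio of a high quantile to a low one, we get
$(\log\Lambda)^2\leq C(1+\log\Lambda)$, which bounds $\Lambda$ whatever the
value of $C$.
\end{enumerate}

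Several ingredients are taken from earlier work, and are reproved here in the
form we need. The white noise coupling of Lemma \ref{lem:conf}, the iteration
for the lower tail and the Cameron-Martin argument for the Weyl scaling come
from \cite{DF}. The chaining, and the plan of controlling quantiles through a
variance, come from \cite{DD,DF}. Gluing interlaced arches is a familiar device
in RSW theory, see for instance \cite{KT}. The closest precedent for (3) is
\cite{DDDF}, where Condition (T) expresses that the length of a geodesic is
spread out, and where Gaussian concentration is used at coarse scales and
resampling at fine ones.

\smallskip

Section \ref{sec:def} sets up the model and Section \ref{sec:results} states
the results. Sections \ref{sec:rsw} and \ref{sec:tails} carry out (1) and (2).
Tightness and the Weyl scaling are deduced in Sections \ref{sec:tight} and
\ref{sec:weyl}, and (3) is the subject of Section \ref{sec:var}.

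\section{Definitions}\label{sec:def}

We identify $\R^2$ with $\C$ and write $S:=[0,1]^2$ and $\xi:=\gamma/2$. The
constants $c,C>0$ may depend on $\gamma$, on the function $k$ below and on
fixed geometric data. They never depend on the scales $m,n$ or on the variables
$l,s,t$.

\subsection{The field}

Let $k\geq0$ be a smooth radial function with $\int k^2=1$, supported in
$B(0,r_0)$. As in \cite{DF} the radius $r_0$ is small; we only need $r_0<1/2$.
Let $W$ be a white noise on $\C\times(0,\infty)$ with intensity
$t^{-3}dy\,dt$, and set
$$
k_x(y,t):=k\Big(\frac{x-y}{t}\Big),\qquad
\phi_{m,n}(x):=\int_{\{2^{-n-1}<t<2^{-m}\}}k_x\,dW,
$$
with $\phi_{0,-1}=0$. These fields are smooth for finite $n$, and
$\phi_{0,\infty}$ is a random distribution. The covariance kernel of
$\phi_{0,n}$ is
\begin{equation}\label{eq:cov}
C_{0,n}(x)=\int_{2^{-n-1}}^1(k*k)(x/t)\,\frac{dt}{t},
\qquad\text{where } 0\leq k*k\leq 1_{B(0,2r_0)}.
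\end{equation}
Thus the law of $\phi_{0,n}$ is invariant under isometries, and its
restrictions to two sets at distance more than $2r_0$ are independent. For
$0\leq m\leq n$, the two terms of $\phi_{0,n}=\phi_{0,m-1}+\phi_{m,n}$ are
independent, and $\phi_{m,n}(2^{-m}\cdot)$ has the law of $\phi_{0,n-m}$.

\subsection{Gaussian estimates}

Let $\psi$ be a centered Gaussian field on a compact set $K\subset\C$ with
$\E(\psi(x)-\psi(x'))^2\leq A|x-x'|$ and $\Var\psi(x)\leq\sigma^2$. By Dudley's
entropy bound and Gaussian concentration (see \cite{AT,BLM}), $\psi$ has a
continuous version and
\begin{equation}\label{eq:gauss}
\E\, e^{\lambda\max_K\psi}\leq
\exp\big(C\lambda\sqrt{A\diam K}+\lambda^2\sigma^2/2\big),\qquad\lambda\geq0.
\end{equation}
We say that a random variable $X$, which may depend on $n$, has a
\emph{Gaussian upper tail} if $\Pro(X>s)\leq Ce^{-cs^2}$ for $s\geq 0$. We call
$\psi$ \emph{tame} if $A$ and $\sigma$ can be chosen independent of $n$. In
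that case $\max_K|\psi|$ has a Gaussian upper tail.

For $\psi=\pm\phi_{0,m-1}$, \eqref{eq:cov} allows $A=C2^m$ and
$\sigma^2=m\log2$. Hence
\begin{equation}\label{eq:local}
\E\, e^{2\max_K(\pm\phi_{0,m-1})}\leq C4^m
\qquad\text{if }\diam K\leq5\cdot2^{-m}.
\end{equation}

\subsection{Crossing lengths and $\gamma_c$}\label{sec:cross}

The length of a rectifiable path $\pi$ is $\int_\pi e^{\xi\phi_{0,n}}ds$. By a
\emph{quad} we mean a closed rectangle or half-annulus $K$ with two opposite
sides marked. A \emph{crossing} is a path in $K$ joining the marked sides, and
$L_n(K)$ is the least length of a crossing. It is attained, by the
Arzel\`a-Ascoli theorem. We write $L^{(n)}_{a,b}$ for the left-right crossing
length of $[0,a]\times[0,b]$, $L_n:=L^{(n)}_{1,1}$, and $\mu_n$ for the median
of $L_n$. Following \cite{DF},
$$
\gamma_c:=\inf\{\gamma>0:(\log L_n-\log\mu_n)_{n\geq0}\text{ is not tight}\}.
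$$

An \emph{$r$-brick} is an $r\times3r$ or $3r\times r$ rectangle with corners in
$r\Z^2$ and with its long sides marked. A path that traverses a column (or a
row) of the grid $r\Z^2$ contains a crossing of an $r$-brick. Indeed, take a
subpath which traverses the column without leaving it. Either it stays in its
initial cell and the two adjacent cells of the column, or it crosses one of
these two cells vertically.

\subsection{Metrics}

Let $D_n(x,y)$ be the least length of a path from $x$ to $y$ in $S$, and
$d_{0,n}:=\mu_n^{-1}D_n$. Let $\mathcal D\subset C(S\times S)$ be the set of
continuous length metrics on $S$, with the uniform topology. By compactness,
each $d\in\mathcal D$ induces the Euclidean topology and has a geodesic between
any two points. For $f\in C(S)$, the \emph{Weyl scaling} $e^f\cdot d$ is
defined by
$$
(e^f\cdot d)(x,y):=\inf_\pi\int e^{f(\pi(t))}dt,
$$
where $\pi$ runs over the $d$-rectifiable paths from $x$ to $y$, parametrized
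by $d$-length. Adding $f$ to $\phi_{0,n}$ turns $d_{0,n}$ into
$e^{\xi f}\cdot d_{0,n}$.

\section{Statement of main results}\label{sec:results}

We begin with the RSW estimates, which hold for every $\gamma>0$.

\begin{Th}\label{th:rsw}
Let $R$ and $R'$ be rectangular quads. For every $j\in\Z$ there are $N,C,c$
such that
\begin{equation}\label{eq:rsw1}
\Pro\big(L_n(R)<le^{-s}\big)\leq N\,\Pro\big(L_{n-j}(R')<l\big)+Ce^{-cs^2},
\end{equation}
and for some $j\geq0$ there are $N,C,c$ such that
\begin{equation}\label{eq:rsw2}
\Pro\big(L_n(R)>le^{s}\big)\leq N\,\Pro\big(L_{n-j}(R')>l\big)+Ce^{-cs^2},
\end{equation}
in both cases for all $n\geq\max(j,0)$, $l>0$ and $s\geq0$. If $R=S$, the
inequalities also hold with their right-hand sides squared.
\end{Th}

The next three statements contain Theorems 3.2, 3.3 and 3.4 of \cite{DF}
respectively.

\begin{Th}\label{th:tails}
Let $\gamma<\gamma_c$ and $[A,B]\subset(0,\infty)$. For all $a,b\in[A,B]$,
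$n\geq0$ and $s\geq0$,
$$
\Pro\big(|\log L^{(n)}_{a,b}-\log\mu_n|\geq s\big)\leq Ce^{-cs^2}.
$$
\end{Th}

\begin{Th}\label{th:metric}
Let $\gamma<\min(\gamma_c,1/2)$ and let $f$ be in the Schwartz class
$\mathcal S(\R^2)$.
\begin{enumerate}
\item The sequence $(S,d_{0,n})$ is tight for the uniform and Gromov-Hausdorff
topologies. Every subsequential limit of $d_{0,n}$ lies almost surely in
$\mathcal D$.
\item If $d_{0,n}\to d_{0,\infty}$ in law along a subsequence, then along that
subsequence $(d_{0,n},e^{\xi f}\cdot d_{0,n})\to
(d_{0,\infty},e^{\xi f}\cdot d_{0,\infty})$ in law.
\item The pairs $(\phi_{0,n},d_{0,n})$ are tight. For every subsequential limit
$(\phi_{0,\infty},d_{0,\infty})$, the law of
$(\phi_{0,\infty}+f,e^{\xi f}\cdot d_{0,\infty})$ has a density with respect to
the law of $(\phi_{0,\infty},d_{0,\infty})$. It equals the density of the law
of $\phi_{0,\infty}+f$ with respect to that of $\phi_{0,\infty}$.
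\end{enumerate}
\end{Th}

\begin{Th}\label{th:gc}
For every $k$ as above, $\gamma_c\geq1/2$.
\end{Th}

So Theorems \ref{th:tails} and \ref{th:metric} hold for all $\gamma<1/2$. The
upper tail in Theorem \ref{th:tails} has no factor $\log s$, unlike those of
\cite{DF,DDDF}, and it matches the lower bound $ce^{-Cs^2}$ proved in
\cite[Section 5.4]{DF}.

Two complements are not used in the proofs. Remark \ref{rem:quant} recovers the
quantile form of the RSW estimates given in \cite{DF}, and Remark \ref{rem:sub}
goes beyond $\gamma=1/2$. We do not revisit the separate question of how
$\gamma_c$ depends on $k$ (\cite[Theorem 3.5]{DF}).

\section{Half-annuli and RSW estimates: proof of Theorem \ref{th:rsw}}
\label{sec:rsw}

\subsection{Crossing lengths under a conformal map}

\begin{Lemma}\label{lem:conf}
Let $F$ be holomorphic and injective near a quad $K$, mapping it onto a quad
$K'$ with marked sides going to marked sides. Let $j\in\Z$ satisfy
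$|F'|>2^{-j}$ on $K$. For $n\geq\max(0,-j)$, one can couple $L_n(K)$ with a
copy $\tilde L$ of $L_{n+j}(K')$ so that $\log(\tilde L/L_n(K))$ has a Gaussian
upper tail.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} We couple the noises. Choose a bounded open set $U\supset K$
such that $F$ is holomorphic and injective near $\bar U$ and $|F'|>2^{-j}$ on
$\bar U$. The quotient $(F(x)-F(y))/(x-y)$ is holomorphic and has no zero near
$\bar U\times\bar U$. So $F$ is bi-Lipschitz on $U$, and
\begin{equation}\label{eq:taylor}
|F(x)-F(y)-F'(y)(x-y)|\leq C|x-y|^2,\qquad x,y\in U.
\end{equation}
Take $\tau\in(0,1)$ with $\tau|F'|\leq1$ on $U$, and let $V:=U\times(0,\tau)$.
The map $T(y,t):=(F(y),t|F'(y)|)$ has Jacobian $|F'(y)|^3$, so it preserves
$t^{-3}dy\,dt$. Hence there is a white noise $\tilde W$ which on $T(V)$ is the
image of $W$ under $T$, and which is independent of $W$ elsewhere. Let
$\tilde\phi$ and $\tilde L$ be the copies of $\phi_{0,n+j}$ and $L_{n+j}(K')$
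built from $\tilde W$.

Put $\delta:=2^{-n-1}$, $\delta(y):=2^{-j}\delta/|F'(y)|\in[c\delta,\delta]$
and $\tilde k_x:=k_{F(x)}\circ T$. For $x\in K$,
$$
\tilde\phi(F(x))-\phi_{0,n}(x)=\psi_1(x)
+\underbrace{\int_{V\cap\{t>\delta\}}(\tilde k_x-k_x)\,dW}_{\psi_2(x)}
+\underbrace{\int_{V\cap\{\delta(y)<t\leq\delta\}}\tilde k_x\,dW}_{\eta(x)},
$$
where $\psi_1$ collects the contributions of $W$ outside $V$ and of $\tilde W$
outside $T(V)$.

\medskip

\textbf{Step 2.} The fields $\psi_1$ and $\psi_2$ are tame. The sets $K$ and
$K'$ are at positive distance from $U^c$ and $F(U)^c$ respectively, so the
integrands in $\psi_1$ vanish unless $c\leq t\leq1$ and $|y|\leq C$. There they
are bounded and Lipschitz in $x$, so $\psi_1$ is tame.

Since $k$ is radial,
$\tilde k_x(y,t)=k\big(\frac{F(x)-F(y)}{tF'(y)}\big)$. Both $k_x$ and
$\tilde k_x$ vanish unless $|x-y|\leq Ct$, and both are $(C/t)$-Lipschitz in
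$x$. By \eqref{eq:taylor}, $|\tilde k_x-k_x|\leq Ct$. Therefore
$\Var\psi_2(x)\leq C\int_0^1t\,dt$ and
$$
\E(\psi_2(x)-\psi_2(x'))^2\leq
C\int_0^1\min\Big(t,\frac{|x-x'|}{t}\Big)^2\frac{dt}{t}\leq C|x-x'|.
$$

\medskip

\textbf{Step 3.} The field $\eta$ involves only $t\leq\delta$, so it is
independent of $\phi_{0,n}$, and
$\Var\eta(x)\leq C\int_{c\delta}^\delta dt/t\leq C$. Write $YL_n(K)$ for the
crossing length of $K$ in the field $\phi_{0,n}+\eta$. Condition on
$\phi_{0,n}$, and let $\nu$ be the length measure of a minimizing crossing for
$\phi_{0,n}$, normalized to have mass one. Then $Y\leq\int e^{\xi\eta}d\nu$,
and Jensen's inequality gives $\E Y^q\leq e^{Cq^2}$ for all $q\geq1$. Thus
$\log Y$ has a Gaussian upper tail. Mapping crossings by $F$, we get
$$
\tilde L\leq \max_K|F'|\cdot e^{\xi\max_K(\psi_1+\psi_2)}\cdot YL_n(K),
$$
and the lemma follows.
\end{proof}

\subsection{A row of half-annuli}

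\begin{proof}[Proof of Theorem \ref{th:rsw}]
We may take $R=[0,a]\times[0,b]$, crossed from left to right. Let
$0<\rho<\min(a,b,\frac12-r_0)$. The map $z\mapsto\rho\, e^{\pi(z-a')/b'}$ sends
$[0,a']\times[0,b']$ onto the half-annulus
$$
H=\{z:\kappa\rho\leq|z|\leq\rho,\ \operatorname{Im}z\geq0\},
\qquad\kappa=e^{-\pi a'/b'}.
$$
We apply it to $R'$, turned so that its marked sides go either to the two
half-circles or to the two segments. We call the resulting quads
$H^{\rm rad}$ and $H^{\rm arch}$. A \emph{row} along a side of $R$ is a finite
family $H_1,\dots,H_N$ of isometric copies of one of these quads, centered on
that side, based on the line through it and facing $R$, whose open inner discs
cover that side.

\medskip

\textbf{Step 1.} Place a row of copies of $H^{\rm rad}$ along the left side. A
crossing of $R$ starts in an inner disc and leaves the corresponding outer
disc, so
\begin{equation}\label{eq:min}
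L_n(R)\geq\min_{i\leq N}L_n(H_i).
\end{equation}
Given $j$, choose $\rho$ so small that the conformal map
$F:H^{\rm rad}\to R'$ has $|F'|>2^{j}$. By Lemma \ref{lem:conf},
$\Pro(L_n(H_i)<le^{-s})\leq\Pro(L_{n-j}(R')<l)+Ce^{-cs^2}$. A union bound gives
\eqref{eq:rsw1}.

\medskip

\textbf{Step 2.} Place a row of copies of $H^{\rm arch}$ along the bottom side.
We claim that
\begin{equation}\label{eq:sum}
L_n(R)\leq\sum_{i\leq N}L_n(H_i).
\end{equation}
Take a minimizing crossing of each $H_i$. It is an arch in the upper half-plane
with real endpoints $u_i<v_i$, and the intervals $(u_i,v_i)$ cover $[0,a]$.
Keep a minimal subcover and number it from left to right. Then
$u_i<u_{i+1}<v_i<v_{i+1}$, so consecutive arches meet. The first arch starts to
the left of $0$, the last one ends to the right of $a$, and all have height at
most $\rho<b$. Their union therefore contains a crossing of $R$, which proves
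\eqref{eq:sum}.

Choose $j\geq0$ so large that the conformal map $F:R'\to H^{\rm arch}$ has
$|F'|>2^{-j}$. By Lemma \ref{lem:conf},
$\Pro(L_n(H_i)>le^s/N)\leq\Pro(L_{n-j}(R')>l)+Ce^{-cs^2}$. A union bound gives
\eqref{eq:rsw2}.

\medskip

\textbf{Step 3.} Let $R=S$. Inequalities \eqref{eq:min} and \eqref{eq:sum} also
hold for the mirror image of the row on the opposite side. The two rows are at
distance at least $1-2\rho>2r_0$, so they are independent. In each case, the
event on the left-hand side forces the event that we estimated to occur in both
rows. This squares the bound.
\end{proof}

\begin{Rem}\label{rem:quant}
Theorem 3.1 of \cite{DF} amounts to the following two implications, for
$\eps<1/2$ and $l':=Cle^{C\sqrt{|\log\eps|}}$ (uniformity in the side lengths
follows by monotonicity):
\begin{align*}
\Pro(L_n(R)\leq l)\geq\eps&\ \Longrightarrow\ \Pro(L_n(R')\leq l')\geq\eps/C,\\
\Pro(L_n(R)>l)\leq\eps&\ \Longrightarrow\ \Pro(L_n(R')>l')\leq3\eps^{1/C}.
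\end{align*}
The first is \eqref{eq:rsw1} with $j=0$. For the second, fix $r$ small. Every
crossing of $R$ crosses one of $J=J(r)$ given $r$-bricks. Increasing functions
of a Gaussian vector with nonnegative covariances are positively correlated
\cite{Pitt}, and this passes to crossing lengths by discretizing the field. So
an $r$-brick $B$ satisfies $\Pro(L_n(B)>l)^J\leq\eps$. For small $r$, Step 2
applies to the pair $(R',B)$ with $j=0$, and gives
$\Pro(L_n(R')>l')\leq\min(1,(N+1)\eps^{1/J})\leq3\eps^{1/C}$.
\end{Rem}

\section{Lognormal tails: proof of Theorem \ref{th:tails}}\label{sec:tails}

Both tails come from the following recursion.

\begin{Lemma}\label{lem:rec}
Let $N\geq1$, and let $u:[0,\infty)\to[0,1]$ be nonincreasing, with
$u(0)\leq1/(8N^2)$ and
$$
u(t+s)\leq\big(Nu(t)+Ce^{-cs^2}\big)^2,\qquad s,t\geq0.
$$
Then $u(t)\leq e^{-c't^2}$, where $c'>0$ depends only on $N,C,c$.
\end{Lemma}

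\begin{proof}
Let $\eps_i:=2^{-2^i}/(4N^2)$ and $s_i:=A2^{i/2}$, with $A$ so large that
$Ce^{-cs_i^2}\leq N\eps_i$ for all $i\geq0$. Let
$t_i:=s_0+\dots+s_{i-1}\leq3A2^{i/2}$. Since $(2N\eps_i)^2=\eps_{i+1}$,
induction gives $u(t_i)\leq\eps_i$. For $t_i\leq t<t_{i+1}$ we get
$u(t)\leq2^{-2^i}\leq2^{-t^2/(18A^2)}$.
\end{proof}

Take $R=R'=S$ in Theorem \ref{th:rsw}, and fix $N\geq1$ that works for the
squared forms of both \eqref{eq:rsw1} with $j=0$ and \eqref{eq:rsw2}. Set
$p:=1/(8N^2)$, and choose quantiles $l_n\leq\mu_n\leq\bar l_n$ with
$$
\Pro(L_n<l_n)\leq p\leq\Pro(L_n\leq l_n),\qquad
\Pro(L_n>\bar l_n)\leq p\leq\Pro(L_n\geq\bar l_n).
$$
Finally, let $\Lambda_n:=\max_{m\leq n}\bar l_m/l_m$.

\begin{Prop}\label{prop:tails}
For every $\gamma>0$ and every rectangular quad $R$, for all $n\geq0$ and
$s\geq0$,
$$
\Pro\big(L_n(R)<l_ne^{-s}\big)\leq Ce^{-cs^2},\qquad
\Pro\big(L_n(R)>\Lambda_nl_ne^{s}\big)\leq Ce^{-cs^2}.
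$$
\end{Prop}

\begin{proof}
\textbf{Step 1.} By the squared form of \eqref{eq:rsw1} with $j=0$, Lemma
\ref{lem:rec} applies to $u(t)=\Pro(L_n<l_ne^{-t})$. This gives the lower tail
for $S$, and \eqref{eq:rsw1} with $R'=S$ and $j=0$ transfers it to $R$.

Using \eqref{eq:rsw1} with $R=R'=S$ and $j=1$, we also get
$\Pro(L_n<l_{n-1}e^{-2s})\leq Ce^{-cs^2}$. This is less than $p$ for a large
fixed $s$, so $l_{n-1}\leq Cl_n$.

\medskip

\textbf{Step 2.} Let $u(t):=\sup_n\Pro(L_n>\Lambda_nl_ne^t)$, so that
$u(0)\leq p$. Let $j$ be as in \eqref{eq:rsw2}. For $n\geq j$, Step 1 gives
$\Lambda_{n-j}l_{n-j}\leq C\Lambda_nl_n$. The squared form of \eqref{eq:rsw2}
with $l=\Lambda_{n-j}l_{n-j}e^t$ then yields, with new constants $C,c$ but the
same $N$,
$$
\Pro\big(L_n>\Lambda_nl_ne^{t+s}\big)\leq\big(Nu(t)+Ce^{-cs^2}\big)^2.
$$
The same bound holds for the finitely many $n<j$, by \eqref{eq:gauss} and
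$L_n\leq e^{\xi\max_S\phi_{0,n}}$. So Lemma \ref{lem:rec} gives the upper tail
for $S$. Inequality \eqref{eq:rsw2} with $R'=S$ transfers it to $R$, the shift
$j$ and the values $n<j$ being handled in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}]
If $\gamma<\gamma_c$, then $\log L_n-\log\mu_n$ is tight, so $\Lambda_n$ is
bounded. Moreover $l_n\leq\mu_n\leq\Lambda_nl_n$ and
$L^{(n)}_{A,B}\leq L^{(n)}_{a,b}\leq L^{(n)}_{B,A}$. Apply Proposition
\ref{prop:tails} to these two extreme rectangles.
\end{proof}

\section{Tightness of the metric: proof of Theorem \ref{th:metric} (1)}
\label{sec:tight}

The next estimate does not assume $\gamma<\gamma_c$. It will be used again in
Section \ref{sec:var}.

\begin{Prop}\label{prop:holder}
Let $\gamma<1/2$ and $0<\beta<1-2\gamma$. Then
$$
G_n:=\sup_{x\neq y\in S}\frac{D_n(x,y)}{|x-y|^\beta}
\qquad\text{satisfies}\qquad\E\, G_n\leq C\Lambda_nl_n.
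$$
\end{Prop}

\begin{proof}
Set $q:=4/\gamma$, so that $q\xi=2$ and $16^{1/q}=2^\gamma$.

\medskip

\textbf{Step 1.} We estimate small rectangles. Let $m\leq n$, and let $R$ be a
rectangular quad with side lengths in $2^{-m}\{1,2,3\}$. Bound $\phi_{0,m-1}$
by its maximum or its minimum on $R$, and rescale the independent field
$\phi_{m,n}$. Then \eqref{eq:local} and Proposition \ref{prop:tails} give
\begin{equation}\label{eq:mom}
\E\,L_n(R)^{q}\leq C4^m(2^{-m}\Lambda_nl_{n-m})^{q},\qquad
\E\,L_n(R)^{-q}\leq C4^m(2^{-m}l_{n-m})^{-q}.
\end{equation}

\medskip

\textbf{Step 2.} We compare scales. Let $Z_{m,n}$ be the minimum of $L_n(B)$
over the $O(4^m)$ bricks $B$ of size $2^{-m}$ that meet $S$. A crossing of $S$
traverses $2^m$ columns, so $L_n\geq2^mZ_{m,n}$ by Section \ref{sec:cross}.
Summing \eqref{eq:mom} over the bricks, we get
$p\,l_n^{-q}\leq\E L_n^{-q}\leq C16^ml_{n-m}^{-q}$. That is,
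\begin{equation}\label{eq:scales}
l_{n-m}\leq C2^{\gamma m}l_n,\qquad 0\leq m\leq n.
\end{equation}

\medskip

\textbf{Step 3.} Each dyadic square $P\subset S$ of side $2^{-m}$ has a top, a
bottom, a left and a right half. Take a minimizing crossing of each half in its
long direction, and let $\Gamma(P)$ be the union of these four paths. Let $M_m$
be the largest length among the $4^{m+1}$ paths at this scale. We claim that
\begin{equation}\label{eq:M}
\E M_m\leq C2^{-(1-2\gamma)m}\Lambda_nl_n\qquad\text{for all }m\geq0.
\end{equation}
For $m\leq n$, summing \eqref{eq:mom} gives
$\E M_m\leq(\E M_m^q)^{1/q}\leq C2^{\gamma m}2^{-m}\Lambda_nl_{n-m}$, and we
apply \eqref{eq:scales}. For $m>n$, straight segments give
$M_m\leq2^{-m}e^{\xi\max_S\phi_{0,n}}$. Summing \eqref{eq:local} over $4^{n+1}$
squares gives $\E e^{\xi\max_S\phi_{0,n}}\leq(C16^n)^{1/q}\leq C2^{\gamma n}$.
This is at most $C2^{2\gamma n}l_n$, by \eqref{eq:scales} with $m=n$, and
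\eqref{eq:M} follows.

\medskip

\textbf{Step 4.} We chain these paths. A horizontal and a vertical crossing of
a square must meet. Hence $\Gamma(P)$ is connected, and it meets $\Gamma(P')$
for each of the four children $P'$ of $P$. Follow nested dyadic squares down to
a point $x\in P$. As $D_n$ is continuous, $x$ is within $D_n$-distance
$4\sum_{i\geq m}M_i$ of every point of $\Gamma(P)$.

Two points with $|x-y|\leq2^{-m}$ lie in squares of side $2^{-m}$ that
intersect, so $D_n(x,y)\leq16\sum_{i\geq m}M_i$. For $m=0$ this holds for all
$x,y\in S$. Consequently $G_n\leq32\sum_{i\geq0}2^{\beta i}M_i$, and
\eqref{eq:M} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:metric} (1)]
Since $\Lambda_n$ is bounded, $\E(G_n/\mu_n)\leq C$. By the Arzel\`a-Ascoli
theorem, $(d_{0,n})$ is tight in $C(S\times S)$. Let $d_{0,\infty}$ be a
subsequential limit; it is a continuous pseudo-metric.

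Fix $m\geq2$. A path between two points with $|x-y|\geq3\cdot2^{-m}$ traverses
a row or a column of $2^{-m}\Z^2$. So the minimum of $d_{0,n}$ over such pairs
is at least $Z_{m,n}/\mu_n$. By Theorem \ref{th:tails},
$\sup_n\Pro(Z_{m,n}<\eps\mu_n)\to0$ as $\eps\to0$. As $m$ is arbitrary,
$d_{0,\infty}$ is almost surely positive off the diagonal.

Since $S$ is compact, the existence of a midpoint between any two points is
preserved by uniform limits, and a complete metric with midpoints is a length
metric \cite[Theorem 2.4.16]{BBI}. Thus $d_{0,\infty}\in\mathcal D$. Finally,
the Gromov-Hausdorff distance between $(S,d)$ and $(S,d')$ is at most
$\|d-d'\|_\infty$, so tightness holds in that topology too.
\end{proof}

\section{Weyl scaling: proof of Theorem \ref{th:metric} (2) and (3)}
\label{sec:weyl}

\begin{Lemma}\label{lem:weyl}
The map $(f,d)\mapsto e^f\cdot d$ is continuous from $C(S)\times\mathcal D$ to
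$C(S\times S)$.
\end{Lemma}

\begin{proof}
Changing $f$ by at most $\eps$ multiplies $e^f\cdot d$ by a factor in
$[e^{-\eps},e^\eps]$, so we may fix $f$. Given $d\in\mathcal D$ and
$\eps\in(0,1)$, choose $h\in(0,\eps)$ such that $|f(x)-f(y)|\leq\eps$ whenever
$d(x,y)\leq3h$. Let $d'\in\mathcal D$ satisfy $\|d-d'\|_\infty\leq h^2$.

Only paths of length at most $A:=e^{2\|f\|_\infty}(\|d\|_\infty+1)$ matter in
the definitions of $e^f\cdot d$ and $e^f\cdot d'$. Cut such a path for $d$ into
at most $A/h+1$ pieces of $d$-length at most $h$, and replace each piece by a
$d'$-geodesic with the same endpoints. The length of a piece grows by at most
$h^2$, and the old and new pieces stay within $d$-distance $3h$ of their common
starting point. Hence
$$
e^f\cdot d'\leq e^{2\eps}\,(e^f\cdot d)+e^{\|f\|_\infty}(A+1)h.
$$
The same construction works with $d$ and $d'$ exchanged. Since $h<\eps$ and
$\eps$ is arbitrary, this proves continuity at $d$.
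\end{proof}

\begin{proof}[Proof of Theorem \ref{th:metric} (2) and (3)]
Assertion (2) follows from (1), Lemma \ref{lem:weyl} and the continuous mapping
theorem.

For (3), we view the fields in the separable Hilbert space $\mathcal H$ of
distributions $u$ with $(1+|x|^2)^{-1}u\in H^{-2}(\R^2)$, which embeds
continuously in $\mathcal S'(\R^2)$. By Plancherel's formula and
\eqref{eq:cov},
$$
\E\|\phi_{0,\infty}-\phi_{0,n}\|_{\mathcal H}^2
\leq C\|C_{0,\infty}-C_{0,n}\|_{L^1}\leq C4^{-n}.
$$
In particular the pairs $(\phi_{0,n},d_{0,n})$ are tight.

The Fourier transform
$\hat C_{0,\infty}(\omega)=\int_0^1\hat k(t\omega)^2\,t\,dt$ has bounded
derivatives of all orders. It is at least $c/(1+|\omega|^2)$, because $\hat k$
is real and $\hat k(0)>0$. So $f=C_{0,\infty}*g$ for some
$g\in\mathcal S(\R^2)$. The functions $f_n:=C_{0,n}*g$ converge to $f$
uniformly, hence also in $\mathcal H$. For a bounded continuous functional
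$\Psi$, the Cameron-Martin formula reads
$$
\E\,\Psi\big(\phi_{0,n}+f_n,\,e^{\xi f_n}\cdot d_{0,n}\big)=
\E\Big[\Psi(\phi_{0,n},d_{0,n})\,
e^{\langle\phi_{0,n},g\rangle-\frac12\langle f_n,g\rangle}\Big].
$$
We let $n\to\infty$ along the subsequence. On the left we use Lemma
\ref{lem:weyl}. On the right, the exponential factor has second moment
$e^{\langle f_n,g\rangle}\leq C$, so it is uniformly integrable. The required
density is therefore
$\exp(\langle\phi_{0,\infty},g\rangle-\frac12\langle f,g\rangle)$. It depends
on the field alone, so it is also the density of the first marginals.
\end{proof}

\section{Energy of the geodesic: proof of Theorem \ref{th:gc}}\label{sec:var}

\begin{proof}[Proof of Theorem \ref{th:gc}]
Let $\gamma<1/2$, and fix $\beta$ as in Proposition \ref{prop:holder}. By
Proposition \ref{prop:tails} and $l_n\leq\mu_n\leq\Lambda_nl_n$, it suffices to
show that $\Lambda_n$ is bounded.

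\medskip

\textbf{Step 1.} We compute the gradient of $X:=\log L_n$. Write
$\phi_{0,n}=\sum_ig_ie_i$ on $S$ for the Karhunen-Lo\`eve expansion (see
\cite[Chapter 3]{AT}). The $g_i$ are independent standard Gaussian variables,
the $e_i$ are continuous, the series converges uniformly almost surely, and
$\sum_ie_i(x)e_i(y)=C_{0,n}(x-y)$ uniformly. The variable $X$ is square
integrable and Lipschitz in each $g_i$. So its partial derivatives exist almost
surely, and the Gaussian Poincar\'e inequality (see \cite{BLM}) gives
$\Var X\leq\E\sum_i(\partial_iX)^2$.

For a given realization, take a minimizing crossing of $S$, and let $\nu$ be
its length measure divided by $L_n$. When $g_i$ is replaced by $g_i+h$, the
increment of $X$ is at most $\log\int e^{\xi he_i}d\nu$, with equality at
$h=0$. Hence $\partial_iX=\xi\int e_i\,d\nu$ wherever the derivative exists.
By \eqref{eq:cov},
\begin{equation}\label{eq:energy}
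\sum_i(\partial_iX)^2=\xi^2\iint C_{0,n}(x-y)\,\nu(dx)\nu(dy)
\leq\xi^2\int_{2^{-n-1}}^1\sup_x\nu\big(\bar B(x,t)\big)\frac{dt}{t}.
\end{equation}

\medskip

\textbf{Step 2.} We bound this energy. Between its first and last visits to
$\bar B(x,t)$, the crossing is a shortest path in $S$. Its length there is thus
at most $G_n(2t)^\beta$. So $\nu(\bar B(x,t))\leq\min(1,Yt^\beta)$, where
$Y:=2G_n/L_n$. Note that $Y\geq1$, since $L_n\leq D_n(0,1)\leq G_n$. Now
$$
\int_0^1\min(1,Yt^\beta)\,\frac{dt}{t}=\frac{1+\log Y}{\beta}.
$$
By Jensen's inequality and Propositions \ref{prop:holder} and
\ref{prop:tails},
$$
\E\log Y\leq\log(2\,\E G_n)+\log\E L_n^{-1}\leq\log(C\Lambda_n).
$$
Therefore $\Var\log L_n\leq C(1+\log\Lambda_n)$.

\medskip

\textbf{Step 3.} Let $X'$ be an independent copy of $X$. Each of the events
$\{X\geq\log\bar l_n,\ X'\leq\log l_n\}$ and
$\{X'\geq\log\bar l_n,\ X\leq\log l_n\}$ has probability at least $p^2$, so
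\begin{equation}\label{eq:cheb}
p^2\big(\log(\bar l_n/l_n)\big)^2\leq\tfrac12\E(X-X')^2=\Var\log L_n.
\end{equation}
Taking the maximum over the scales up to $n$, we obtain
$(\log\Lambda_n)^2\leq C(1+\log\Lambda_n)$. Hence $\Lambda_n$ is bounded.
\end{proof}

\begin{Rem}\label{rem:sub}
The value $1/2$ comes only from the crude bound \eqref{eq:scales}. The
conclusions of Theorems \ref{th:tails} and \ref{th:metric} hold as soon as
$\gamma\leq4$ (so that $q\geq1$) and $\mu_n\geq c2^{-\theta_0n}$ for some
$\theta_0<1-\gamma$. In the usual notation $\mu_n=2^{-(1-\xi Q)n+o(n)}$, the
latter is the subcriticality condition $Q>2$ of \cite{DDDF,DGZ}. To see this we
add a weak multiplicativity argument, of the kind used in \cite{DDDF}.

Let $2\leq m\leq n$ and $r:=2^{-m}$. Let $Z$ be the analogue of $Z_{m,n}$ for
the field $\phi_{m,n}$, and let $w$ be the largest increment of $\phi_{0,m-1}$
between points of $S$ at distance at most $6r$. Along a minimizing crossing of
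$S$, let $x_0$ be the starting point and $x_{i+1}$ the first point after $x_i$
at distance $3r$ from it. Let $x_J$ be the last such point, and
$\Sigma:=\sum_{i<J}e^{\xi\phi_{0,m-1}(x_i)}$. Each of the $J\geq1$ pieces
crosses a brick, so $L_n\geq e^{-\xi w}Z\Sigma$. The polygonal line through the
$x_i$ and the endpoint shows that $L_{m-1}\leq6re^{\xi w}\Sigma$.

By \eqref{eq:gauss}, Proposition \ref{prop:tails} and union bounds over
$O(4^m)$ terms, with probability more than $1-p$ we have $w\leq C\sqrt m$,
$Z\geq rl_{n-m}e^{-C\sqrt m}$ and $L_{m-1}\geq l_{m-1}/C$. Thus
$l_n\geq e^{-C\sqrt m}\,l_{m-1}l_{n-m}$. Also \eqref{eq:energy} gives
$\Var\log L_{m-1}\leq Cm$, so $l_{m-1}\geq e^{-C\sqrt m}\mu_{m-1}$ by
\eqref{eq:cheb}. It follows that $l_{n-m}\leq C2^{\theta m}l_n$ whenever
$\max(\theta_0,-\gamma)<\theta<1-\gamma$. With this in place of
\eqref{eq:scales}, Proposition \ref{prop:holder} holds for
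$0<\beta<1-\gamma-\theta$, and the remaining proofs are unchanged.
\end{Rem}

\end{document}
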